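\documentclass[11pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{xspace}
\usepackage[shortlabels]{enumitem}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PCSF}{\textbf{PCSF}\xspace}
\newcommand{\PCST}{\textbf{PCST}\xspace}
\newcommand{\opt}{\ensuremath{\texttt{opt}}}
\newcommand{\optlp}{\ensuremath{\texttt{opt}_{\mathrm{LP}}}}
\newcommand{\tp}{{\scriptscriptstyle\top}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{On Lagrangian-Multiplier-Preserving Approximations for Prize-Collecting Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  The \emph{prize-collecting Steiner forest} (\PCSF) problem asks for a forest $F$ that
  minimizes its edge cost $c(F)$ plus the penalty $\pi(F)$ of the terminal pairs it leaves
  disconnected. An algorithm is $\beta$-Lagrangian-multiplier preserving ($\beta$-LMP) if it
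  guarantees $c(F)+\beta\pi(F)\le\beta\cdot\opt$. K\"onemann, Olver, Pashkovich, Ravi, Swamy
  and Vygen proved that such a guarantee relative to the natural LP relaxation needs
  $\beta\ge4$, and left open whether some constant suffices. We show that none does. The best
  factor relative to the LP on $n$-node graphs is $\Theta(\log n)$, and the lower bound holds
  on series-parallel graphs. For fractional solutions whose penalty variables take $m$
  distinct values, the best factor is exactly $2m$; the earlier bound is the case $m=2$.
  We also remove the restriction to LP-based algorithms. No polynomial-time algorithm is
  $O(1)$-LMP unless $\mathrm{P}=\mathrm{NP}$, and none is $o(\log n/\log\log n)$-LMP under the
  Exponential Time Hypothesis. In contrast, \PCSF has an ordinary $2$-approximation.
\end{abstract}

\section{Introduction and Background}

An instance of the \emph{prize-collecting Steiner forest} problem (\PCSF) consists of an
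undirected graph $G=(V,E)$ on $n$ nodes, edge costs $c_e\ge0$, and terminal pairs
$(s_1,t_1),\ldots,(s_k,t_k)$ with penalties $\pi_1,\ldots,\pi_k\ge0$. For a forest
$F\subseteq E$, write $c(F)$ for its cost and $\pi(F)$ for the sum of the penalties of the
pairs that it fails to connect. We seek the minimum, denoted by $\opt$, of $c(F)+\pi(F)$.
Infinite penalties give the Steiner forest problem. If all pairs share a node, we obtain the
\emph{prize-collecting Steiner tree} problem (\PCST).

The standard relaxation has a variable $x_e$ for buying edge $e$ and a variable $z_i$ for
giving up pair $i$. With $\delta(S)$ the set of edges leaving $S$, it reads
\begin{alignat}{2}
  \min & \quad & c^{\tp}x + \pi^{\tp}z & \label{lp}\tag{PCSF-LP} \\
  \text{s.t.} & \quad & x(\delta(S)) + z_i & \geq 1 \qquad
     \forall i,\ \forall S \subseteq V \text{ with } |S\cap\{s_i,t_i\}|=1 \notag \\
  && x, z & \geq 0. \notag
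\end{alignat}
Its optimal value is denoted by $\optlp$.

For Steiner forest, where $z=0$, one can find a forest of cost at most $2c^\tp x$ for any
feasible $x$~\cite{AKR,GW}. Threshold rounding, due to Bienstock et al.~\cite{BGSW}, applies
this result to the pairs with small $z_i$ and pays for the others. With Goemans' random choice
of threshold, it bounds the integrality gap of \eqref{lp} by
$1/(1-e^{-1/2})\approx2.5415$; see~\cite{HJ,WS}. More recently, Ahmadi et al.~\cite{AGHJM}
gave a $2$-approximation for \PCSF whose analysis compares with $\opt$ directly.

Many applications need a stronger kind of guarantee. An algorithm is
\emph{$\beta$-Lagrangian-multiplier preserving} ($\beta$-LMP) if its output satisfies
\begin{equation}\label{eq:lmp}
  c(F)+\beta\,\pi(F)\le\beta\cdot\opt .
\end{equation}
It is $\beta$-LMP \emph{relative to} \eqref{lp} if even
\begin{equation}\label{eq:lmplp}
  c(F)+\beta\,\pi(F)\le\beta\cdot\optlp .
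\end{equation}
The \emph{LMP gap} of a class of instances is the least $\beta\ge1$ such that each instance in
the class has a forest satisfying \eqref{eq:lmplp}. For \PCST, Goemans and
Williamson~\cite{GW} achieve \eqref{eq:lmplp} with $\beta=2$. This is the basis of
constant-factor algorithms for $k$-MST (see~\cite{CRW}) and of the first approximation ratio
below $2$ for \PCST~\cite{ABHK}.

K\"onemann et al.~\cite{KOPRSV} discovered that forests behave differently. Their main theorem
has two parts: the integrality gap of \eqref{lp} is at least $9/4$, and its LMP gap is at
least $4$. Their fractional solutions use two values of $z$. They showed that $4$ is the right
answer for such solutions, and pointed out that no constant upper bound was known in general.
To our knowledge, neither lower bound has been improved since.

For algorithms that are not tied to the LP, the only obstacle we know of in the literature is
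APX-hardness, which holds even on series-parallel graphs~\cite{BHM}. The connection between
$k$-forest and densest $k$-subgraph~\cite{HJ} does not rule out LMP algorithms. It uses stars,
on which \eqref{eq:lmplp} can be achieved with $\beta=1$.

\paragraph{Our contributions.}
We raise the lower bound of $4$ to $\Omega(\log n)$, which is the correct order of growth.

\begin{theorem}\label{thm:gap}
  The LMP gap of \eqref{lp} on instances with at most $n$ nodes is $\Theta(\log n)$. It is at
  least $\frac18\lfloor\log_4 n\rfloor$, even on series-parallel graphs with equal edge costs.
\end{theorem}

In particular, the LMP gap is unbounded on planar graphs. The new part of
Theorem~\ref{thm:gap} is the lower bound. The upper bound is a routine application of tree
embeddings~\cite{FRT} and is achieved in polynomial time.

The same construction determines exactly how the gap depends on the number of values of $z$.
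The bound of~\cite{KOPRSV} is the case $m=2$ of the next theorem.

\begin{theorem}\label{thm:values}
  Let $m\ge1$. For every feasible solution $(x,z)$ of \eqref{lp} in which $z$ takes at most
  $m$ distinct values, there is a forest $F$ with
  \[ c(F)+\beta\,\pi(F)\le\beta\,(c^\tp x+\pi^\tp z) \]
  for $\beta=2m$. This is false for every $\beta<2m$, even on series-parallel graphs.
\end{theorem}

The algorithm of~\cite{AGHJM} beats the integrality gap of \eqref{lp}, so one might hope to
beat the LMP gap too by comparing with $\opt$. We show that little can be gained in this way.
Recall that the Exponential Time Hypothesis (ETH)~\cite{IP} implies that 3SAT on $N$ variables
cannot be solved in time $2^{o(N)}$.

\begin{theorem}\label{thm:hard}
  Even on series-parallel graphs with equal edge costs, \PCSF has no polynomial-time
  $\beta$-LMP algorithm with
  \begin{enumerate}[(i)]
    \item $\beta$ constant, unless $\mathrm{P}=\mathrm{NP}$;
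    \item $\beta=(\log n)^{1-\epsilon}$ for a fixed $\epsilon\in(0,1)$, unless
      $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\operatorname{polylog}N})$;
    \item $\beta=o(\log n/\log\log n)$, unless ETH fails.
  \end{enumerate}
\end{theorem}

Under ETH, the best LMP factor achievable in polynomial time is therefore $\log n$ up to a
factor of $O(\log\log n)$. Our results strengthen the LMP part of the main theorem
of~\cite{KOPRSV}. We do not improve its other part: the ordinary integrality gap of \eqref{lp}
remains between $9/4$ and $2.5415$.

To prove Theorems~\ref{thm:gap} and~\ref{thm:values} we give explicit costs and penalties on
recursive diamond graphs. These graphs are a well-known source of lower bounds for online
Steiner tree~\cite{IW}, for tree embeddings~\cite{GNRS}, and for approximating Steiner tree
costs by submodular functions~\cite{BBLM}. We place a terminal pair on every two nodes of the
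same level. The LP then collects prizes from all levels at once, while a tree can profit from
essentially only one level.

For Theorem~\ref{thm:hard} we encode the standard clause--variable consistency test as two
series-parallel graphs on the same set of edges, and we apply the recursion to both. Recursive
composition was used earlier to prove polylogarithmic hardness for group Steiner tree by
Halperin and Krauthgamer~\cite{HK}. Our reduction needs only the basic PCP theorem.

\section{The LMP Gap for \PCSF}

It is convenient to count the penalties that a forest avoids. Let $\Pi:=\sum_i\pi_i$, and call
$p(F):=\Pi-\pi(F)$ the \emph{prize} of $F$. Then
\begin{equation}\label{eq:prize}
  c(F)+\beta\,\pi(F)=\beta\,\Pi+c(F)-\beta\,p(F).
\end{equation}

\subsection{Lower Bound on the LMP Gap}\label{sec:lower}

We first describe the recursion in a form that also serves Section~\ref{sec:hard}. A
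\emph{gadget} is a connected graph $H$ with two distinguished nodes, its \emph{poles}. Let
$\ell$ be the number of edges on a shortest path between the poles.

Let $H^{(0)}$ be a single edge. Obtain $H^{(j)}$ from $H^{(j-1)}$ by replacing each edge $f$
with a new copy $H_f$ of $H$, whose poles are identified with the two ends of $f$. Every edge
of $H^{(j)}$ has cost $\ell^{-j}$. The ends of $H^{(0)}$ are called the poles of $H^{(j)}$. If
$H$ is series-parallel between its poles, then so is $H^{(j)}$.

Fix $m\ge1$. In $H^{(m)}$, each edge $f$ of $H^{(j)}$, $j\le m$, has been expanded into a
subgraph, which we call $G_f$. For $F\subseteq E(H^{(m)})$, the \emph{trace} of $F$ on level
$j$ is
\[ F_j:=\{f\in E(H^{(j)}) : F\cap E(G_f)\text{ connects the ends of } f\}. \]
Thus $F_m=F$. For $1\le j\le m$, the \emph{excess} of an edge $f$ of $H^{(j-1)}$ is
\[
  \ex(f):=\begin{cases}
    c(F_j\cap E(H_f))-\ell^{-(j-1)} & \text{if } f\in F_{j-1},\\
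    c(F_j\cap E(H_f)) & \text{otherwise.}
  \end{cases}
\]

\begin{claim}\label{cl:trace}
  The following hold for $1\le j\le m$.
  \begin{enumerate}[(a)]
    \item Two nodes of $H^{(j)}$ are connected by $F$ if and only if they are connected by
      $F_j$.
    \item An edge $f$ of $H^{(j-1)}$ lies in $F_{j-1}$ if and only if $F_j\cap E(H_f)$
      connects the ends of $f$.
    \item All excesses are non-negative, and
      $\sum_{f\in E(H^{(j-1)})}\ex(f)=c(F_j)-c(F_{j-1})$. In particular, $c(F_j)\le c(F)$.
  \end{enumerate}
\end{claim}
\begin{proof}
  The subgraphs $G_g$, $g\in E(H^{(j)})$, partition the edges of $H^{(m)}$, and $G_g$ meets the
  others only in the ends of $g$. Take a path in $F$ between two nodes of $H^{(j)}$ and cut it
  at every node of $H^{(j)}$. Each piece runs through one subgraph $G_g$ from one end of $g$ to
  the other, so $g\in F_j$. Conversely, each edge $g\in F_j$ can be replaced by a path in
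  $F\cap E(G_g)$. This proves (a), and the same argument inside $G_f$ proves (b).

  By (b), if $f\in F_{j-1}$ then $F_j\cap E(H_f)$ has at least $\ell$ edges, each of cost
  $\ell^{-j}$. So $\ex(f)\ge0$. The identity in (c) holds because the copies $H_f$ partition
  the edges of $H^{(j)}$.
\end{proof}

We now define the instance. Fix integers $b,\ell\ge2$. Let $H$ consist of $b$ internally
disjoint paths between the poles, each with $\ell$ edges, and let $G:=H^{(m)}$. For $j\ge1$ the
graph $H^{(j)}$ is $2$-edge-connected and has $(b\ell)^j$ edges. Hence $G$ has at most
$(b\ell)^m$ nodes. For $1\le j\le m$ let
\[
  R_j:=V(H^{(j)})\setminus V(H^{(j-1)}),\qquad N_j:=|R_j|=(b\ell)^{j-1}\,b(\ell-1).
\]
Any two distinct nodes of $R_j$ form a terminal pair \emph{of level $j$}. Each such pair has
penalty $\lambda b^j/\binom{N_j}{2}$, where $\lambda>0$ will be chosen later. The penalties of
level $j$ thus add up to $\lambda b^j$.

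Set $x_e:=b^{-m}/2$ for every edge, and $z_i:=1-b^{-j}$ for every pair $i$ of level $j$. The
ends of an edge $f$ of $H^{(j)}$ are joined by $b^{m-j}$ edge-disjoint paths in $G_f$. A cut of
$G$ that separates a pair of level $j$ separates the ends of at least two edges of $H^{(j)}$.
It therefore has $x$-value at least $2b^{m-j}\cdot b^{-m}/2=b^{-j}$, and so $(x,z)$ is
feasible. Moreover,
\begin{equation}\label{eq:lpvalue}
  c^\tp x=(b\ell)^m\,\ell^{-m}\,\frac{b^{-m}}2=\frac12,\qquad
  \pi^\tp z=\sum_{j=1}^m\lambda b^j(1-b^{-j})=\Pi-\lambda m .
\end{equation}

So the LP collects a prize of $\lambda m$ at cost $1/2$. Here is why a forest cannot do the
same. A tree of cost about $b^i$ can span the first $i$ levels. Their penalties grow
geometrically and sum to $O(\lambda b^i)$. On a level $j>i$ the tree reaches a fraction of
about $b^{i-j}$ of the nodes at best, and the fraction of \emph{pairs} that it connects is the
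square of this. These levels contribute a second geometric series, again of sum
$O(\lambda b^i)$. The next claim makes this precise. Put
\[
  \gamma:=\frac{b\ell}{b\ell-b-1},\qquad \Lambda:=\gamma\cdot\frac{b+2}{b-1},
\]
and note that $\Lambda$ does not depend on $m$.

\begin{claim}\label{cl:density}
  Every forest $F$ in $G$ satisfies $p(F)\le\lambda\Lambda\,c(F)$.
\end{claim}
\begin{proof}
  Both sides are additive over the components of $F$, so assume that $F$ is a tree with at
  least one edge. Let $n_j$ be the number of its nodes in $R_j$, and put
  \[ q_j:=\frac{\max\{n_j-1,0\}}{N_j-1}\in[0,1],\qquad A:=\gamma\,c(F)>0. \]
  By Claim~\ref{cl:trace}(a), these $n_j$ nodes are connected by $F_j$, so
  $|F_j|\ge q_j(N_j-1)$. Also, $N_j-1\ge(b\ell)^{j-1}(b\ell-b-1)=(b\ell)^j/\gamma$.
  Claim~\ref{cl:trace}(c) now gives $c(F)\ge\ell^{-j}|F_j|\ge q_jb^j/\gamma$. Therefore
  \begin{equation}\label{eq:q}
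    q_j\le\min\{1,\,A/b^j\}.
  \end{equation}
  The fraction of the pairs of level $j$ that $F$ connects is
  \[
    \frac{n_j(n_j-1)}{N_j(N_j-1)}=q_j\,\frac{n_j}{N_j}\le q_j^2+\frac{q_j}{N_j}.
  \]
  Together with \eqref{eq:q}, this yields
  \begin{equation}\label{eq:twosums}
    \frac{p(F)}{\lambda}\le\sum_{j=1}^m b^j\Bigl(q_j^2+\frac{q_j}{N_j}\Bigr)
    \le A\sum_{j=1}^m\min\Bigl\{\frac{b^j}{A},\frac{A}{b^j}\Bigr\}+A\sum_{j=1}^m\frac1{N_j}.
  \end{equation}
  Since $N_j\ge b^j$, the last sum is at most $1/(b-1)$. To bound the sum of minima, extend it
  to all $j\in\mathbb Z$, and let $\theta$ be the unique number of the form $b^j/A$ in
  $(1/b,1]$. The extended sum consists of two geometric series and equals
  \[
    \Bigl(\theta+\frac1{b\theta}\Bigr)\frac{b}{b-1}
    \le\Bigl(1+\frac1b\Bigr)\frac{b}{b-1}=\frac{b+1}{b-1}.
  \]
  Here we used that $\theta+1/(b\theta)$ is convex and equals $1+1/b$ at both ends of
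  $[1/b,1]$. Hence \eqref{eq:twosums} is at most $A(b+2)/(b-1)=\Lambda\,c(F)$.
\end{proof}

We can now prove the lower bounds in Theorems~\ref{thm:gap} and~\ref{thm:values}. Let
$0<\beta<2m/\Lambda$ and choose $\lambda:=1/(\beta\Lambda)$. By Claim~\ref{cl:density} and
\eqref{eq:prize}, every forest $F$ has
\begin{equation}\label{eq:allforests}
  c(F)+\beta\,\pi(F)\ge\beta\,\Pi .
\end{equation}
On the other hand, \eqref{eq:lpvalue} gives
\[ \optlp\le c^\tp x+\pi^\tp z=\Pi+\frac12-\frac{m}{\beta\Lambda}<\Pi . \]
So no forest satisfies the inequality in Theorem~\ref{thm:values}, and none satisfies
\eqref{eq:lmplp}.

For Theorem~\ref{thm:gap}, take $b=\ell=2$ and $m=\lfloor\log_4n\rfloor$. Then $G$ has at most
$n$ nodes and $\Lambda=16$, so the LMP gap is at least $m/8$. For Theorem~\ref{thm:values}, fix
$m$ and let $b=\ell$ tend to infinity. The vector $z$ takes $m$ values and $\Lambda$ tends to
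$1$, so every $\beta<2m$ is eventually excluded.

\subsection{The Lower Bounds are Tight}

The upper bound in Theorem~\ref{thm:gap} is proved in Appendix~\ref{app:frt}. The upper bound
in Theorem~\ref{thm:values} follows from threshold rounding, as in the two-valued case treated
in~\cite{KOPRSV}.

We may assume that $z_i\le1$ for all $i$. Let $y_1<\cdots<y_r$ be the positive values among the
numbers $1-z_i$, so that $r\le m$, and let $y_0:=0$. Draw $\theta$ uniformly from $(0,1]$. If
$\theta>y_r$, let $F$ be empty. If $\theta\in(y_{j-1},y_j]$, then $x/y_j$ is a fractional
Steiner forest for the pairs with $1-z_i\ge\theta$. By~\cite{AKR,GW}, some forest $F$ of cost
at most $2c^\tp x/y_j$ connects these pairs.

Pair $i$ is left disconnected with probability at most $z_i$. Hence
\[
  \mathbb E[\pi(F)]\le\pi^\tp z,\qquad
  \mathbb E[c(F)]\le2c^\tp x\sum_{j=1}^r\frac{y_j-y_{j-1}}{y_j}\le2m\,c^\tp x .
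\]
Some outcome therefore has $c(F)+2m\,\pi(F)\le2m\,(c^\tp x+\pi^\tp z)$. This completes the
proof of Theorem~\ref{thm:values}.

\subsection{Allowing a Small Loss on the Penalties}

A small loss on the penalties makes the gap bounded, and our construction shows how fast it
grows as the loss vanishes. For $0<\epsilon\le1/8$, let $\beta(\epsilon)$ be the least $\beta$
such that, for every instance and every feasible $(x,z)$, some forest satisfies
\[ c(F)+\beta\,\pi(F)\le\beta\,\bigl(c^\tp x+(1+\epsilon)\,\pi^\tp z\bigr). \]
Then $\beta(\epsilon)=\Theta(\log(1/\epsilon))$. More precisely,
\[
  \frac{\lfloor\log_2(1/\epsilon)\rfloor-2}{8}\le\beta(\epsilon)
  \le2(1+\epsilon)\ln(1+1/\epsilon).
\]

The upper bound is Goemans' rounding with a threshold $\theta$ that is uniform in
$[\epsilon/(1+\epsilon),1]$. Connecting the pairs with $1-z_i\ge\theta$ costs at most
$2c^\tp x/\theta$, whose expectation is $2(1+\epsilon)\ln(1+1/\epsilon)\,c^\tp x$. Pair $i$ is
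given up with probability at most $(1+\epsilon)z_i$.

For the lower bound, use the instance of Section~\ref{sec:lower} with $b=\ell=2$,
$m=\lfloor\log_2(1/\epsilon)\rfloor-1$ and $\lambda=1/(16\beta)$. Then \eqref{eq:allforests}
holds, and $\epsilon\,\Pi\le\epsilon\lambda2^{m+1}\le\lambda$. By \eqref{eq:lpvalue},
\[ c^\tp x+(1+\epsilon)\,\pi^\tp z\le\Pi+\tfrac12-\lambda(m-1), \]
which is less than $\Pi$ whenever $\beta<(m-1)/8$.

\section{Hardness of LMP Approximation for \PCSF}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. We use the PCP theorem~\cite{AS,ALMSS} in the
following form. There are a rational constant $\eta\in(0,1/3)$ and a polynomial-time algorithm
that turns a 3SAT formula $\varphi$ into a formula $\psi$, each of whose clauses has three
literals on distinct variables, such that:
\begin{itemize}
  \item if $\varphi$ is satisfiable, then so is $\psi$;
  \item otherwise, every assignment violates at least a $3\eta$ fraction of the clauses of
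    $\psi$.
\end{itemize}
Let $M$ be the number of clauses of $\psi$. We assume that every variable of $\psi$ occurs in
some clause.

Let $\Omega$ be the set of triples $(C,v,\alpha)$ where $C$ is a clause of $\psi$, $v$ is a
variable of $C$, and $\alpha$ is one of the seven assignments to the variables of $C$ that
satisfy $C$. The \emph{link} $\omega\in\Omega$ is a path with two edges, named $(\omega,1)$ and
$(\omega,2)$. We build two series-parallel gadgets, each from one copy of every link.

\begin{itemize}
  \item The \emph{clause gadget} $H_A$. For each $C$ and $\alpha$, join the three links
    $(C,v,\alpha)$ in series. For each $C$, join the resulting seven paths in parallel.
    Finally, join the graphs of all clauses in series.
  \item The \emph{variable gadget} $H_B$. For each variable $v$, value $a\in\{0,1\}$ and clause
    $C$ containing $v$, join the three or four links $(C,v,\alpha)$ with $\alpha(v)=a$ in
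    parallel. For each $v$ and $a$, join these graphs in series over all clauses containing
    $v$. For each $v$, join the graphs for $a=0$ and $a=1$ in parallel. Finally, join the graphs
    of all variables in series.
\end{itemize}
A \emph{traversal} of a gadget is a path between its poles. In either gadget, a traversal
consists of exactly one link $(C,v,\alpha)$ for each clause $C$ and variable $v$ of $C$. So it
has $3M$ links and $\ell:=6M$ edges.

\begin{claim}\label{cl:gadgets}
  If $\varphi$ is satisfiable, then some set $W\subseteq\Omega$ of links forms a traversal of
  both gadgets. Otherwise, any traversal of $H_A$ and any traversal of $H_B$ have at most
  $(1-\eta)\,3M$ links in common.
\end{claim}
\begin{proof}
  Given an assignment $\sigma$ that satisfies $\psi$, let $W$ consist of the triples
  $(C,v,\alpha)$ in which $\alpha$ is the restriction of $\sigma$ to $C$. This is a traversal
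  of both gadgets.

  Suppose now that $\varphi$ is unsatisfiable. A traversal of $H_A$ selects a satisfying
  assignment $\alpha_C$ for each clause $C$ and consists of the links $(C,v,\alpha_C)$. A
  traversal of $H_B$ selects a value $\sigma(v)$ for each variable and uses only links
  $(C,v,\alpha)$ with $\alpha(v)=\sigma(v)$. At least $3\eta M$ clauses are violated by
  $\sigma$. Each such clause $C$ has a variable $v$ with $\alpha_C(v)\ne\sigma(v)$, and then
  the link $(C,v,\alpha_C)$ lies on the first traversal but not on the second.
\end{proof}

Fix $m\ge1$. The graph $G$ of our instance is obtained from disjoint copies of $H_A^{(m)}$ and
$H_B^{(m)}$ by identifying one pole of each into a node $r$. It is series-parallel, and all its
edges have cost $\ell^{-m}$.

The edges of the two gadgets carry the same names. Hence the edges of $H_A^{(j)}$ and those of
$H_B^{(j)}$ are both indexed by the words $w\in(\Omega\times\{1,2\})^j$: the last letter of $w$
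names an edge in the gadget that replaced the edge indexed by the preceding letters. Let $w^A$
and $w^B$ be the two edges indexed by $w$.

For each $1\le j\le m$, each word $w$ of length $j-1$ and each $\omega\in\Omega$, we create a
terminal pair $(w,\omega)$ \emph{of level $j$}. Its terminals are the middle node of link
$\omega$ in the gadget replacing $w^A$ and the middle node of link $\omega$ in the gadget
replacing $w^B$. Its penalty is $2\lambda\ell^{-j}$, where $\lambda:=3/m$.

\begin{claim}\label{cl:yes}
  If $\varphi$ is satisfiable, then $G$ contains a path $F$ with $c(F)=2$ and
  $p(F)\ge\lambda m$. Consequently, $\opt\le\Pi-1$.
\end{claim}
\begin{proof}
  Take $W$ from Claim~\ref{cl:gadgets}. By induction on $j$, the $\ell^j$ words in
  $(W\times\{1,2\})^j$ index a path between the poles, both in $H_A^{(j)}$ and in $H_B^{(j)}$.
  Each of these paths contains the nodes of its predecessor. Let $F$ be the union of the two
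  paths for $j=m$. They meet in $r$, and each has cost $1$.

  The path $F$ connects every pair $(w,\omega)$ with $w\in(W\times\{1,2\})^{j-1}$ and
  $\omega\in W$. There are $\ell^j/2$ such pairs on level $j$, and their penalties add up to
  $\lambda$. Thus $p(F)\ge\lambda m=3$, and $\opt\le2+\Pi-3$.
\end{proof}

If $\varphi$ is unsatisfiable, the two halves of a forest cannot stay aligned. Each level loses
an $\eta$ fraction of the overlap between their traces. The overlap can be restored only by
buying excess, and the excess on all levels together is at most the cost of the forest.

\begin{claim}\label{cl:no}
  If $\varphi$ is unsatisfiable, then every forest $F$ in $G$ satisfies
  $p(F)\le(2\lambda/\eta)\,c(F)$.
\end{claim}
\begin{proof}
  Let $F^A$ and $F^B$ be the parts of $F$ in the two halves of $G$, with traces $F^A_j$ and
  $F^B_j$. Put $L_j:=c(F^A_j)+c(F^B_j)$, so that $L_m=c(F)$.

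  Call a word $w$ of length $j$ \emph{common} if $w^A\in F^A_j$ and $w^B\in F^B_j$. Call a pair
  $(w,\omega)$ of level $j$ \emph{touched} if $F^A_j$ contains an edge of link $\omega$ in the
  gadget replacing $w^A$, and $F^B_j$ contains an edge of link $\omega$ in the gadget replacing
  $w^B$. Define
  \begin{align*}
    P_j&:=\ell^{-j}\cdot|\{\text{common words of length } j\}| && (0\le j\le m),\\
    T_j&:=2\ell^{-j}\cdot|\{\text{touched pairs of level } j\}| && (1\le j\le m).
  \end{align*}
  If the word $w$ followed by $(\omega,1)$ or by $(\omega,2)$ is common, then $(w,\omega)$ is
  touched. Hence
  \begin{equation}\label{eq:PT}
    P_j\le T_j\quad\text{for } 1\le j\le m .
  \end{equation}
  If $F$ connects a pair of level $j$, then $F^A$ and $F^B$ connect the respective terminals to
  $r$. By Claim~\ref{cl:trace}(a), so do $F^A_j$ and $F^B_j$. On level $j$, the only edges at
  either terminal are those of its link, so the pair is touched. Therefore
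  \begin{equation}\label{eq:pT}
    p(F)\le\lambda\sum_{j=1}^mT_j .
  \end{equation}

  Fix a word $w$ of length $j-1$, and let $T(w)$ be the contribution of the pairs $(w,\omega)$,
  $\omega\in\Omega$, to $T_j$. We show that
  \begin{equation}\label{eq:local}
    T(w)\le2\ex(w^A)+2\ex(w^B)+
    \begin{cases}(1-\eta)\,\ell^{-(j-1)}&\text{if $w$ is common,}\\0&\text{otherwise.}\end{cases}
  \end{equation}
  Recall that excesses are non-negative. If $w^A\notin F^A_{j-1}$, then each touched pair
  $(w,\omega)$ contributes its own edge of cost $\ell^{-j}$ to $\ex(w^A)$, so
  $T(w)\le2\ex(w^A)$. The case $w^B\notin F^B_{j-1}$ is symmetric.

  Suppose that $w$ is common. By Claim~\ref{cl:trace}(b), there are traversals
  $Q^A\subseteq F^A_j$ and $Q^B\subseteq F^B_j$ of the gadgets replacing $w^A$ and $w^B$. Each
  has cost exactly $\ell^{-(j-1)}$. So $\ex(w^A)$ is the cost of the edges of $F^A_j$ in the
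  first gadget that are not on $Q^A$, and likewise for $\ex(w^B)$. By Claim~\ref{cl:gadgets},
  the links on both traversals contribute at most
  \[ (1-\eta)\,3M\cdot2\ell^{-j}=(1-\eta)\,\ell^{-(j-1)} \]
  to $T(w)$. For any other touched pair $(w,\omega)$, the link $\omega$ is edge-disjoint from
  $Q^A$ or from $Q^B$. It then contributes its own edge of cost $\ell^{-j}$ to $\ex(w^A)$ or to
  $\ex(w^B)$. This proves \eqref{eq:local}.

  Summing \eqref{eq:local} over all words of length $j-1$ and using Claim~\ref{cl:trace}(c), we
  obtain
  \[ T_j\le(1-\eta)P_{j-1}+2(L_j-L_{j-1}). \]
  Let $T:=\sum_{j=1}^mT_j$. We sum over $j$ and use \eqref{eq:PT} and $P_0\le L_0$ to get
  \[ T\le(1-\eta)(P_0+T)+2(L_m-L_0)\le(1-\eta)\,T+2c(F). \]
  Thus $T\le2c(F)/\eta$, and the claim follows from \eqref{eq:pT}.
\end{proof}

We are ready to prove Theorem~\ref{thm:hard}. Suppose that an algorithm returns a forest $F$
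satisfying \eqref{eq:lmp} on our instance, where
\begin{equation}\label{eq:betam}
  \beta\le\frac{\eta}{2\lambda}=\frac{\eta m}{6}.
\end{equation}
If $\varphi$ is satisfiable, then Claim~\ref{cl:yes} and \eqref{eq:prize} give
$c(F)-\beta\,p(F)\le-\beta$. Hence $p(F)>c(F)/\beta\ge(2\lambda/\eta)\,c(F)$. By
Claim~\ref{cl:no}, this cannot happen if $\varphi$ is unsatisfiable. So comparing $p(F)$ with
$(2\lambda/\eta)\,c(F)$ decides whether $\varphi$ is satisfiable.

It remains to choose $m$. Let $N$ be the number of variables of $\varphi$, which we may assume
to be large. After repeated clauses of $\varphi$ are removed, $M$ is polynomial in $N$. The
graph $G$ is connected and has $2(42M)^m$ edges, and its poles are more than $6^m$ edges apart.
Its number $n$ of nodes therefore satisfies
\[ m\le\log_2n=O(m\log N). \]
The terminal pairs are disjoint, and all numbers in the instance have $O(m\log N)$ bits. So
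building the instance and running a polynomial-time algorithm on it takes time
$2^{O(m\log N)}$.

\begin{enumerate}[(i)]
  \item If $\beta$ is constant, take $m:=\lceil6\beta/\eta\rceil$. Then \eqref{eq:betam} holds,
    and 3SAT is decided in polynomial time.
  \item If $\beta=(\log n)^{1-\epsilon}$, take $m:=\lceil(\log N)^{1/\epsilon}\rceil$. Then
    $\log n=O(m^{1+\epsilon})$ and $\beta=O(m^{1-\epsilon^2})$, so \eqref{eq:betam} holds for
    large $N$. The running time is $2^{\operatorname{polylog}N}$.
  \item If $\beta=o(\log n/\log\log n)$, take $m:=\lceil\sqrt N\rceil$. Then
    $\log n=O(m\log m)$ and $\log_2\log_2n\ge\log_2m$, so $\beta=o(m)$. Again \eqref{eq:betam}
    holds for large $N$. The running time is $2^{O(\sqrt N\log N)}$, contradicting ETH.
\end{enumerate}
This completes the proof of Theorem~\ref{thm:hard}.

\appendix

\section{A Logarithmic LMP Approximation Algorithm for \PCSF}\label{app:frt}

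We give the standard tree-embedding argument for the upper bound in Theorem~\ref{thm:gap}. It
uses the following theorem of Fakcharoenphol, Rao and Talwar~\cite{FRT}. Given a metric $d$ on
a set $V$ of $n\ge2$ points and weights $x_{uv}\ge0$, one can compute in polynomial time a tree
$T$ with edge lengths and leaf set $V$ whose metric $d_T$ satisfies $d_T\ge d$ on $V$ and
\[ \sum_{u,v}x_{uv}\,d_T(u,v)\le\rho\sum_{u,v}x_{uv}\,d(u,v),\qquad\rho=O(\log n). \]

\begin{theorem}
  Given a feasible solution $(x,z)$ of \eqref{lp}, one can find in polynomial time a forest $F$
  with $c(F)+2\rho\,\pi(F)\le2\rho\,(c^\tp x+\pi^\tp z)$.
\end{theorem}
\begin{proof}
  We buy and contract the edges of cost zero. We also treat the components of $G$ separately,
  since a pair that is split between two components has $z_i\ge1$. So we may assume that the
  shortest-path distances of $G$ form a metric $d$. Apply the embedding with the weights $x$.

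  For an edge $g$ of $T$, let $\operatorname{len}(g)$ be its length, let $S_g$ be the set of
  leaves on one side of $g$, and let $X_g:=x(\delta(S_g))$. Then
  \[
    \sum_{g\in E(T)}\operatorname{len}(g)\,X_g=\sum_{uv\in E}x_{uv}\,d_T(u,v)\le\rho\,c^\tp x .
  \]
  For $\theta\in(0,1]$, let $T_\theta$ consist of the edges $g$ with $X_g\ge\theta$. In each
  component of $T_\theta$, list the nodes of $V$ in depth-first order, and join consecutive
  nodes by shortest paths in $G$. Let $F^\theta$ be a spanning forest of the union of these
  paths. Since $d\le d_T$, the cost of $F^\theta$ is at most twice the length of $T_\theta$.

  Every edge $g$ on the path from $s_i$ to $t_i$ in $T$ has $X_g\ge1-z_i$. So $F^\theta$
  connects pair $i$ whenever $\theta\le1-z_i$. For uniformly random $\theta$, we conclude that
  \[
    \mathbb E[c(F^\theta)]\le2\rho\,c^\tp x,\qquad\mathbb E[\pi(F^\theta)]\le\pi^\tp z .
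  \]
  There are at most $|E(T)|+1$ distinct sets $T_\theta$. We try them all and return the forest
  that minimizes $c(F^\theta)+2\rho\,\pi(F^\theta)$.
\end{proof}

Applied to an optimal solution of \eqref{lp}, this gives \eqref{eq:lmplp} with
$\beta=O(\log n)$, which completes the proof of Theorem~\ref{thm:gap}.

\end{document}
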